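\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\T{\mathcal{T}}
\def\hT{\hat{\mathcal{T}}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\O{\mathcal{O}}

\title{Borel summation of the quasi-normal mode condition for arbitrary spin
in Schwarzschild spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the expansion about the highly damped quasi-normal modes of a
Schwarzschild black hole determines the exact frequencies. For every integer or
half-odd-integer spin $j$ and every angular momentum, the series in
$\omega^{-1/2}$ which corrects the condition $e^{\omega/T_H}=-(1+2\cos\pi j)$
diverges but is Borel summable. Once it is summed, the condition gives all
quasi-normal frequencies with positive real part, down to the fundamental mode.
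The same sum gives the bosonic greybody factors and obeys a closed functional
equation. We find the growth of the coefficients at large order and show that
optimal truncation yields the $n$th frequency with an error
$\mathcal{O}(e^{-2\pi n})$. For spin $3/2$ we obtain the leading real part, whose
sign places the high overtones behind the branch cut.
\end{abstract}
\newpage

A perturbed black hole rings down at a discrete set of complex frequencies, its
quasi-normal modes (QNMs). The strongly damped ones have drawn attention because
of their proposed link to the area spectrum \cite{hod}, and because they are
controlled by the neighborhood of the singularity. For a massless field of spin
$j$ in Schwarzschild spacetime they behave as \cite{motl,mn,kr}
\be\label{lead}
\frac{\omega_n}{T_H}=-(2n+1)\pi i+\ln(1+2\cos\pi j)+\O(n^{-1/2}),
\ee
where $T_H$ is the Hawking temperature.

The term of order $n^{-1/2}$ was first found for integer spin \cite{mvdb,ms1}.
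Musiri and Siopsis \cite{ms2} derived it for arbitrary spin from the Teukolsky
equation. For $j=\frac12,\frac32,\frac52$ their result agreed with the
continuation of the integer-spin formula, but they had no general proof of this.
Kao \cite{kao} obtained the $1/n$ term from the Regge-Wheeler equation. Casals
and Ottewill \cite{co1,co2} took the case $j=1$ to arbitrary order, and noted that
the leading real part for $j=\frac32$ was unknown. Recently Hatsuda constructed an
all-order expansion for Kerr black holes, assuming an all-order quantization
condition \cite{h1}, and described the crossover to (\ref{lead}) in terms of
Stokes multipliers \cite{h2}. These results are asymptotic. They do not tell us
whether the expansion converges, or whether it determines any frequency. Borel
summation has been applied to other series: the expansion about the top of the
potential \cite{h3}, the WKB series in an auxiliary parameter \cite{mnoo}, and
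thermal correlators in anti-de Sitter space \cite{gj}.

Here we answer both questions for every spin. We construct a function
$\T(\omega)$ such that the QNMs are exactly the roots of
$e^{\omega/T_H}+\T(\omega)=0$. We prove that $\T$ is the Borel sum of its
expansion at large frequency, and that this expansion diverges. Along the way we
prove the agreement observed in \cite{ms2} and extend the explicit spectra for
spins $\frac12$ and $\frac32$. Our tools are subdominant solutions and their
Stokes multipliers \cite{sib,ddt}, cross-ratios of such solutions \cite{gmn,in},
and the Cauchy integral behind the Ramis-Sibuya theorem \cite{bal}. Functional
relations of a similar kind were applied to the QNMs of branes in \cite{fg}.

We put the horizon at $r=1$, so that $T_H=1/4\pi$, and use the time dependence
$e^{-i\omega t}$. The physical parameters are $j=0,\frac12,1,\dots$ and
$\ell=j,j+1,\dots$, and we write $\lambda=\ell(\ell+1)$. All estimates are at
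fixed $\ell$. With $\Delta=r(r-1)$ and $s=\pm j$, the Teukolsky equation
\cite{teu} is
\be\label{teuk}
\Delta^{-s}\big(\Delta^{s+1}R'\big)'
+\Big[\frac{\omega^2r^4-is\omega r^2(2r-1)}{\Delta}+4is\omega r
-\lambda+s(s+1)\Big]R=0 .
\ee
A QNM is ingoing at the horizon and outgoing at infinity. As usual, these
conditions are continued from $\Im\omega>0$ to the plane cut along the negative
imaginary axis. The spectrum is symmetric under $\omega\to-\bar\omega$, so we look
for modes in the quadrant $-\pi/2<\arg\omega<0$.

In this quadrant (\ref{teuk}) has the same QNMs as the Regge-Wheeler equation
\be\label{rw}
\frac{d^2\Psi}{dr_*^2}+(\omega^2-V)\Psi=0,\qquad
V=\Big(1-\frac1r\Big)\Big(\frac{\lambda}{r^2}+\frac{1-j^2}{r^3}\Big),
\ee
where $r_*=r+\ln(r-1)$, even if $j$ is not an integer. This is an instance of a
known hidden symmetry \cite{h4,ctc}, and we give a short proof. Following Leaver
\cite{lea}, write the ingoing solutions in terms of $y=1-1/r$ as
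\[
\Psi=\frac{e^{i\omega r}r^{2i\omega}}{(r-1)^{i\omega}}\sum_{m\ge0}c_my^m,\qquad
R=\frac{e^{i\omega r}r^{2i\omega-1-s}}{(r-1)^{i\omega+s}}
\sum_{m\ge0}\tilde c_my^m .
\]
With $x=m-2i\omega$ and $b=2x^2+2x+\lambda+1-j^2$, the coefficients obey
\begin{align*}
(m+1)(x+1)\,c_{m+1}-b\,c_m+(x^2-j^2)\,c_{m-1}&=0,\\
(m+1)(x+1-s)\,\tilde c_{m+1}-b\,\tilde c_m+x(x+s)\,\tilde c_{m-1}&=0 .
\end{align*}
Hence $\tilde c_m=c_m\prod_{l=1}^m(l-2i\omega)/(l-2i\omega-s)$, and the product is
of order $m^s$. The disc $|y|\le1$ is the half-plane $\Re r\ge\frac12$. The
asymptotic series of the outgoing solution holds throughout this half-plane,
since it holds for $|\arg(-i\omega r)|<3\pi/2$ \cite{olv}. So for a QNM the sum
over $m$ is smooth on the closed disc, and its coefficients decay faster than any
power. Conversely, such decay makes the sum bounded. This excludes an incoming
component, because $e^{-2i\omega r}$ grows along some rays in the half-plane.
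Thus each equation has a QNM exactly when its coefficients decay faster than any
power, and the two spectra coincide.

We therefore work with (\ref{rw}) and treat $j$ as a complex parameter. As in
\cite{mn}, we measure the tortoise coordinate from the singularity,
$\xi=-r-\ln(1-r)$. Near $r=0$ we have $\xi\approx r^2/2$, so one turn around the
singularity increases $\arg\xi$ by $4\pi$, and
\be\label{Vexp}
V=\frac{j^2-1}{4\xi^2}-\frac{\A}{\xi^{3/2}}+\O(1/\xi),\qquad
\A=\frac{\lambda+\frac13(1-j^2)}{2\sqrt2}.
\ee
The inverse function $r(\xi)$ can be singular only at $\xi\in2\pi i\mathbb{Z}$. In
the sector $|\arg\xi|<\pi/2$ it tends to the horizon, with $1-r=\O(e^{-\xi})$. The
upper half of the $r$-plane is mapped conformally onto the region $\Im\xi<\pi$,
$0<\arg\xi<2\pi$. Reflecting across $r>1$ and then across $r<0$, we see that
$r(\xi)$ is holomorphic for $\pi/2<\arg\xi<7\pi/2$, with $r\sim-\xi$ at infinity.
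The only singular directions are therefore $\arg\xi=\pm\pi/2$ modulo $4\pi$. The
exterior $r>1$ is the line $\xi=\pm i\pi-r_*$, according as we pass above or below
the horizon.

Let $\nu^2=-\omega^2$ and $\zeta=\nu\xi$. Then (\ref{rw}) reads
$\Psi_{\zeta\zeta}=(1+U)\Psi$ with $U=V/\nu^2$. In closed sectors which avoid the
singular directions, and also on $|\zeta|=1$ for large $\nu$,
\be\label{Ubound}
U=\O(\zeta^{-2}),\qquad U-U_0=\O(\nu^{-1/2}\zeta^{-3/2}),\qquad
U_0=\frac{j^2-1}{4\zeta^2}.
\ee
For $k\in\mathbb{Z}$ and $|\arg\nu|<\pi$, put $\zeta_k=e^{-ik\pi}\zeta$. We define
the solution $\phi_k=e^{-\zeta_k}h_k$ by
\be\label{volt}
h_k(\zeta_k)=1+\frac12\int_{\zeta_k}^\infty
\big(1-e^{-2(\zeta_k'-\zeta_k)}\big)\,U\,h_k(\zeta_k')\,d\zeta_k'
\ee
along the ray $\arg\xi=k\pi-\frac12\arg\nu$. The iteration converges by
(\ref{Ubound}). By Cauchy's theorem the ray may be turned, as long as
$|\arg\zeta_k|\le\pi/2$ and no singular direction is crossed. Each $\phi_k$ is
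holomorphic in $\nu$ and entire in $j$, and
$\phi_{k+4}(e^{4\pi i}\xi)=\phi_k(\xi)$. We compare these solutions by continuing
them around $\xi=0$.

Write $[k,l]=\phi_k\partial_\xi\phi_l-\phi_l\partial_\xi\phi_k$. The pairs
$\phi_1,\phi_2$ and $\phi_2,\phi_3$ can each be evaluated on a common ray. On the
exterior, $e^{\pm i\pi\nu}\phi_0$ is the solution $\sim e^{\nu r_*}$ at the
horizon, and $e^{\mp i\pi\nu}\phi_{\pm1}$ is the solution $\sim e^{-\nu r_*}$ at
infinity. It follows that
\be\label{wr}
[1,2]=-2\nu,\qquad[2,3]=2\nu,\qquad[0,1]=[0,-1]=2\nu\,a(\nu),
\ee
where $a(-i\omega)$ is the incident amplitude. Its zeros are the QNMs. For
physical parameters $V>0$ on the exterior, so there are no bound states and
$a(\nu)\ne0$ for $\Re\nu>0$.

Our basic quantities are the cross-ratios
\be\label{tau}
\tau_k(\nu)=\frac{[k-1,k+2]\,[k,k+1]}{[k-1,k]\,[k+1,k+2]},\qquad
\tau_{k+4}=\tau_k .
\ee
If $\phi_k$ has slope $\eta_k$ (the ratio of its components) in some basis, we may
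replace $[k,l]$ by $\eta_k-\eta_l$ in (\ref{tau}). By (\ref{wr}),
\be\label{tau0}
\tau_0=[-1,2]/2\nu,\qquad \tau_{-1}=-[-2,1]/2\nu,
\ee
so these two are holomorphic in the whole sector $|\arg\nu|<\pi$.

We begin with zeroth order. For $U=U_0$ the solutions are
$\phi_k=\sqrt{2\zeta_k/\pi}\,K_\mu(\zeta_k)$, with $\mu=j/2$. For generic $j$
their slopes in the basis $\sqrt\zeta I_{\pm\mu}(\zeta)$ are proportional to
$e^{-i\pi jk}$, so $\tau_k=\sin3\pi\mu/\sin\pi\mu$. This holds for all $j$ by
continuity. By (\ref{Ubound}), (\ref{volt}) and Gronwall's inequality, the true
solutions and their $\zeta$-derivatives differ from these by $\O(\nu^{-1/2})$ on
$|\zeta|=1$. Therefore
\be\label{zero}
a=1+\O(\nu^{-1/2}),\qquad\tau_k=t_0+\O(\nu^{-1/2}),\qquad t_0=1+2\cos\pi j,
\ee
uniformly in closed subsectors of $|\arg\nu|<\pi$ and for $j$ in compact sets.
This is the only estimate needed for Borel summability. The rest follows from two
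sets of exact identities.

The first set expresses the monodromy at $r=0$. Divide $\phi_k$ by $a$ for
$k\equiv0$ modulo $4$, which does not affect (\ref{tau}). Then
$[k,k+1]=(-1)^k2\nu$, so $\phi_{k+1}-\phi_{k-1}=\sigma_k\phi_k$ for some
$\sigma_k=\sigma_{k+4}$. Substituting in (\ref{tau}), we get
$P_k\equiv1+\tau_k=-\sigma_k\sigma_{k+1}$. The exponents at $r=0$ are $1\pm j$, so
the product of four consecutive matrices
$\big(\begin{smallmatrix}\sigma_k&1\\1&0\end{smallmatrix}\big)$ has trace
$2\cos2\pi j$. Multiplying out gives
\be\label{PP}
P_0P_2=P_1P_3=P_0+P_1+P_2+P_3-4\sin^2\pi j ,
\ee
and eliminating $P_2$,
\be\label{D4}
(\tau_0\tau_1-1)(\tau_0\tau_{-1}-1)=(1+\tau_0)(1+2\tau_0\cos2\pi j+\tau_0^2).
\ee

The second set compares the two choices $\nu=\pm i\omega$ at real $\omega>0$. We
take $j$ real and generic and $\omega$ large, so that no denominator vanishes. The
results extend analytically to all $j$ and to $|\arg\omega|<\pi/2$. The solutions
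$\phi_{k+1}(i\omega)$ and $\phi_k(-i\omega)$ have the same exponential behavior
in the half-plane $k\pi\le\arg\xi\le(k+1)\pi$. For $k\equiv1,2$ modulo $4$ this
half-plane contains no singular direction, so they coincide.

Use the basis in which $\phi_0(i\omega)$ has slope $0$ and $\phi_0(-i\omega)$ has
slope $\infty$. On the exterior, the outgoing solution $\sim e^{i\omega r_*}$ at
infinity behaves at the horizon as
$\alpha e^{i\omega r_*}+\beta e^{-i\omega r_*}$. Here $\alpha=a(-i\omega)$,
$\bar\alpha=a(i\omega)$ and $|\alpha|^2-|\beta|^2=1$. Continued above the horizon,
this solution and its complex conjugate are proportional to $\phi_1(-i\omega)$ and
$\phi_1(i\omega)$. Since $r_*=i\pi-\xi$ there, their slopes are
\[
u=e^{2\pi\omega}\beta/\alpha,\qquad d=e^{2\pi\omega}\bar\alpha/\bar\beta .
\]
Continued below the horizon, they give $\phi_{-1}(-i\omega)$ and
$\phi_{-1}(i\omega)$, with slopes $Eu$ and $Ed$, where $E=e^{-4\pi\omega}$. The two
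sequences of slopes are therefore
\be\label{slopes}
\begin{array}{lllcccccc}
\nu=i\omega,&k=-2,\dots,3:&\quad&v_-&Ed&0&d&u&v_+\\
\nu=-i\omega,&k=-3,\dots,2:&&v_-&Ed&Eu&\infty&u&v_+
\end{array}
\ee
for some $v_\pm$. Let $A_k=\tau_k(i\omega)$ and $B_k=\tau_{k-1}(-i\omega)$. From
(\ref{slopes}) we read off
\be\label{Tdef}
A_0=B_0=\frac{u-Ed}{E(d-u)}\equiv\T(\omega),
\ee
and
\begin{gather*}
A_1=\frac{v_+(d-u)}{d(u-v_+)},\qquad B_1=\frac{v_+-Eu}{u-v_+},\\
A_{-1}=\frac{E(d-v_-)}{v_--Ed},\qquad B_{-1}=\frac{E(d-u)}{v_--Ed}.
\end{gather*}
These expressions give the first two of the identities
\be\label{jumps}
\begin{aligned}
A_1-B_1&=-E\,(\T A_1-1),\\
A_{-1}-B_{-1}&=E\,(\T B_{-1}-1),\\
A_2-B_2&=-E\,(A_1-B_{-1}).
\end{aligned}
\ee
The third follows from them by applying $P_0P_2=P_1P_3$ to both sequences.

By (\ref{tau0}) and (\ref{Tdef}), $\T(\omega)$ is holomorphic for all
$\omega\ne0$ with $|\arg\omega|<3\pi/2$. It equals $\tau_0(i\omega)$ in the lower
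part of this sector and $\tau_{-1}(-i\omega)$ in the upper part. Since
$1-u/d=1/|\alpha|^2$, eq.~(\ref{Tdef}) can be written as
\be\label{exact}
e^{4\pi\omega}+\T(\omega)=(e^{4\pi\omega}-1)\,a(-i\omega)\,a(i\omega),\qquad
\Re\omega>0 .
\ee
In the fourth quadrant the first and last factors on the right do not vanish. The
QNMs there are thus exactly the zeros of the left-hand side. We also have
$A_{-1}=\T(e^{i\pi}\omega)$ and $B_1=\T(e^{-i\pi}\omega)$, while (\ref{jumps})
gives $\T B_1-1=(\T A_1-1)(1+E\T)$. Hence (\ref{D4}) becomes a closed functional
equation for $\T=\T(\omega)$,
\be\label{func}
\big[\T\,\T(e^{i\pi}\omega)-1\big]\big[\T\,\T(e^{-i\pi}\omega)-1\big]
=(1+\T)(1+2\T\cos2\pi j+\T^2)(1+e^{-4\pi\omega}\T).
\ee

We now turn to the expansion in $\epsilon=\omega^{-1/2}$. Define
$F_k(\epsilon)=\tau_k(\nu)$ by $\epsilon=e^{i\pi(2k+1)/4}\nu^{-1/2}$. The four
functions $F_k$ live on half-discs $|\arg\epsilon-(2k+1)\pi/4|<\pi/2$, which cover
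a punctured neighborhood of $\epsilon=0$. By (\ref{zero}) they are holomorphic and
bounded near $\epsilon=0$ in closed subsectors. On the overlaps we may write
$\epsilon=i^k\omega^{-1/2}$ with $|\arg\omega|<\pi/2$, and then
$F_k-F_{k-1}=A_k-B_k$. This vanishes for $k=0$, where $F_0$ and $F_{-1}$ join to
form $\T$. For the other three values of $k$ it is $\O(e^{-4\pi\omega})$, by
(\ref{jumps}).

Let $F=F_k$ in the quadrant $k\pi/2<\arg\epsilon<(k+1)\pi/2$, and take
$\epsilon_0>0$ small. Subtracting from $F$ the Cauchy integrals of its jumps leaves
a function $H$ which has no jumps and is bounded near $\epsilon=0$. So $H$ is
holomorphic for $|\epsilon|<\epsilon_0$, and
\be\label{cauchy}
F(\epsilon)=H(\epsilon)+\sum_{k=1}^3\frac1{2\pi i}\int_0^{i^k\epsilon_0}
\frac{F_k(\epsilon')-F_{k-1}(\epsilon')}{\epsilon'-\epsilon}\,d\epsilon' .
\ee
Expanding the kernel in powers of $\epsilon$ produces a series
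$\hT(\epsilon)=\sum_{p\ge0}t_p\epsilon^p$ with
\be\label{tp}
t_p=H_p+\frac1{4\pi i}\sum_{k=1}^3i^{-kp}\int_{\epsilon_0^{-2}}^\infty
(A_k-B_k)\,\omega^{p/2-1}d\omega ,
\ee
where the Taylor coefficients $H_p$ of $H$ grow at most geometrically. After $N$
terms the kernel leaves the remainder
$(\epsilon/\epsilon')^N/(\epsilon'-\epsilon)$. At a fixed angular distance from the
three rays, $|\epsilon'-\epsilon|$ is bounded below by a multiple of $|\epsilon'|$.
Hence, for large $\omega$ in any closed subsector of $|\arg\omega|<\pi$,
\be\label{gevrey}
\Big|\T(\omega)-\sum_{p<N}t_p\,\omega^{-p/2}\Big|\le
c\,\frac{\Gamma(N/2)}{(4\pi|\omega|)^{N/2}},
\ee
with $c$ independent of $N\ge1$ and $\omega$. The rays may be tilted by any angle
less than $\pi/4$. This gives a bound of the same form, with a smaller constant in
place of $4\pi$, for each $F_k$ in any closed subsector of its domain. In
particular, all the $F_k$ have the same asymptotic series $\hT$. The construction
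is uniform for $j$ in compact sets, so each $t_p$ is entire in $j$.

To sum the series we follow the proof of Watson's theorem \cite{bal}. For $z>0$
let
\[
\B(z)=\frac1{2\pi i}\int e^{\omega z}\,[\T(\omega)-t_0]\,d\omega ,
\]
taken upwards along the boundary of the region $|\omega|>\rho$,
$|\arg\omega|<3\pi/4$. This function is analytic near the positive axis. Since
$\T$ is holomorphic in the whole sector, $\B$ does not depend on $\rho$. So it is
$\O(e^{\rho z})$ at infinity for \emph{every} $\rho>0$. Now insert (\ref{gevrey})
with $\rho=N/2z$. The remainder contributes $(z/4\pi)^{N/2}$ times a power of $N$,
and Hankel's formula gives
\be\label{borel}
\B(z)=\sum_{p\ge1}\frac{t_p}{\Gamma(p/2)}\,z^{p/2-1},\qquad 0<z<4\pi .
\ee
Thus $\B$ is the analytic continuation of the Borel transform of $\hT$. Taking its
Laplace transform and closing the contour to the right, we recover
$\T(\omega)-t_0$ whenever $\Re\omega>\rho$. As $\rho$ is arbitrary, (\ref{exact})
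leads to our main result.

\emph{Let $j=0,\frac12,1,\dots$ and $\ell=j,j+1,\dots$. The series (\ref{borel})
continues analytically along $z>0$, and its Laplace transform converges for all
$\Re\omega>0$. A frequency with $\Re\omega>0>\Im\omega$ is quasi-normal if and
only if}
\be\label{main}
e^{\omega/T_H}+1+2\cos\pi j+\int_0^\infty e^{-\omega z}\,\B(z)\,dz=0 .
\ee

Dropping the integral gives (\ref{lead}), and we shall see that the first term of
(\ref{borel}) gives the correction found in \cite{ms2}. Eq.~(\ref{main}) itself
does not require $\omega$ to be large. For $j=0,1,2$ and real $\omega>0$,
eq.~(\ref{exact}) also expresses the greybody factor through the same Borel sum,
\be\label{grey}
\frac1{|a(-i\omega)|^2}=\frac{e^{\omega/T_H}-1}{e^{\omega/T_H}+\T(\omega)} .
\ee
This makes exact the formula that Neitzke \cite{nei} obtained at large imaginary
frequency with $\T\approx t_0$. It also connects high-frequency reflection with
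the highly damped modes, a question raised in \cite{refl}.

Next we solve for the frequencies. For physical spins $t_0$ is $3$, $1$ or $-1$.
Put
\[
w_n=\frac{-(2n+1)\pi i+\ln t_0}{4\pi},\qquad \ln(-1)=i\pi .
\]
By (\ref{zero}), the large roots of $e^{4\pi\omega}+\T=0$ with
$-3\pi/4\le\arg\omega\le0$ are $\omega_n=w_n+\delta(w_n)$, where $\delta(w)$ is the
small solution of
\be\label{delta}
4\pi\delta=\ln\big[\T(w+\delta)/t_0\big].
\ee
(The label $n$ may differ from the usual overtone number by a fixed shift.)
Replace $\T$ in (\ref{delta}) by $F_k$. Cauchy's estimate and (\ref{zero}) give
$dF_k/d\omega=\O(\omega^{-3/2})$, so for large $w$ the equation defines a
contraction. It has a unique small holomorphic solution for each $k$, and
neighboring solutions differ by at most a constant times $|F_k-F_{k-1}|$ at a
point within $\O(1)$ of $w$. The argument leading to (\ref{gevrey}) therefore
applies to $\delta$. It gives a series $\sum_{p\ge1}\delta_pw^{-p/2}$ with the same
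remainder bounds. Turning the contour of the Borel integral by a right angle, we
find for all sufficiently large $n$
\be\label{omegan}
\omega_n=w_n+\int_0^{i\infty}e^{-w_nz}
\sum_{p\ge1}\frac{\delta_p\,z^{p/2-1}}{\Gamma(p/2)}\;dz ,
\ee
where the sum is continued analytically along the ray. Alternatively, we may stop
at $N=\lfloor8\pi|w_n|\rfloor$ in the remainder bound. Stirling's formula then
gives
\be\label{opt}
\omega_n=w_n+\sum_{p=1}^{N-1}\delta_p\,w_n^{-p/2}+\O\big(n^{-1/2}e^{-2\pi n}\big).
\ee
By (\ref{delta}), the first three numbers $4\pi\delta_p$ are the coefficients of
$\ln(\hT/t_0)$.

We now compute the first coefficients. Take $0<j<\frac12$ and $\nu>0$. Let
$\psi_\pm$ be the Frobenius solutions which behave as
$\sqrt\zeta I_{\pm\mu}(\zeta)$ at the origin, and write
$\phi_k\propto\psi_--\eta_k\psi_+$. Green's identity gives
\[
\eta_0-1=\int_0^\infty(U-U_0)\,\sqrt\zeta K_\mu(\zeta)\,
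(\psi_--\eta_0\psi_+)\,d\zeta .
\]
As $\nu\to\infty$, the last factor tends to
$\frac2\pi\sin\pi\mu\,\sqrt\zeta K_\mu$, and
$\sqrt\nu\,(U-U_0)\to-\A\zeta^{-3/2}$. Uniformly in $\nu$, the integrand times
$\sqrt\nu$ is $\O(\zeta^{-1/2-j})$ at the origin and exponentially small at
infinity, so dominated convergence applies. Repeating the calculation in the
variable $\zeta_k$ multiplies $\A$ by $i^k$ and the slope by $e^{-i\pi jk}$. Thus
$\eta_k=e^{-i\pi jk}[1+i^k\kappa+o(\nu^{-1/2})]$, with
\[
\kappa=-\frac{2\A\sin\pi\mu}{\pi\sqrt\nu}\int_0^\infty
\frac{K_\mu^2(\zeta)}{\sqrt\zeta}\,d\zeta
=-\frac{2\A\sin\pi\mu}{\pi\sqrt\nu}\;
\frac{\Gamma^2(\frac14)\Gamma(\frac14+\mu)\Gamma(\frac14-\mu)}{4\sqrt{2\pi}} .
\]
Inserting these slopes in (\ref{tau}),
\[
\tau_0=t_0-\frac{1+i}{2}\,\frac{\sin4\pi\mu}{\sin^2\pi\mu}\,\kappa+o(\nu^{-1/2}).
\]
With $\nu=i\omega$ and the reflection formula for the Gamma function, we obtain
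\be\label{t1}
t_1=2g\cos\frac{\pi j}2,\qquad
g=\frac{\sqrt\pi\,\A\,\Gamma^2(\frac14)}
{\Gamma(\frac34+\frac j2)\,\Gamma(\frac34-\frac j2)} .
\ee
Both sides are entire in $j$, so this holds for every spin.

The next coefficient needs no integration. Since $A_k\sim\hT(i^k\epsilon)$, the
series $P=1+\hT$ inherits from (\ref{PP}) the identity
\be\label{formal}
P(\epsilon)P(-\epsilon)=P(\epsilon)+P(i\epsilon)+P(-\epsilon)+P(-i\epsilon)
-4\sin^2\pi j .
\ee
At orders $\epsilon^2$ and $\epsilon^4$ it reads
\be\label{rel}
2(1+t_0)\,t_2=t_1^2,\qquad 2(t_0-1)\,t_4=2t_1t_3-t_2^2 .
\ee
For even spin, (\ref{formal}) fixes in this way all the even coefficients in terms
of the odd ones. The first relation gives $t_2=g^2/2$ for generic $j$, hence for
all $j$, and so
\be\label{second}
\frac{\omega_n}{T_H}=\frac{w_n}{T_H}+\frac{2g\cos\frac{\pi j}2}{t_0\sqrt{w_n}}
-\frac{g^2}{2t_0^2\,w_n}+\O(n^{-3/2}).
\ee
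The first correction is the formula of \cite{ms1}. We have now shown that it holds
for the Teukolsky equation at every half-odd-integer spin, which settles the
question left in \cite{ms2}. The second correction agrees with \cite{kao} and, for
$j=1$, with \cite{co1}.

For the Dirac field $t_0=1$ and $t_1=\frac12(\ell+\frac12)^2\Gamma^2(\frac14)$.
Then (\ref{rel}) gives $t_2=t_1^2/4$ and $t_3=t_1^3/32$. With $\bar n=n+\frac12$,
\be\label{dirac}
\frac{\omega_n}{T_H}\Big|_{j=\frac12}=-2\pi i\bar n+\frac{(1+i)\,t_1}{\bar n^{1/2}}
-\frac{i\,t_1^2}{2\bar n}-\frac{11(1-i)\,t_1^3}{48\,\bar n^{3/2}}+\O(n^{-2}).
\ee

For $j=\frac32$ we have $g=0$, and both corrections in (\ref{second}) vanish. To
find the leading term we use the logarithm at the singularity. When $2j$ is a
positive integer, the Frobenius solutions are
\[
\chi_+=r^{1+j}(1+\dots),\qquad
\chi_-=\sum_{m=-j,\,1-j,\dots}e_mr^{1+m}+\C\,\chi_+\ln r ,
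\]
with $e_{-j}=1$ and $[\chi_-,\chi_+]=2j$. For $-j<m<j$, eq.~(\ref{rw}) gives
\[
(m^2-j^2)\,e_m=[m(m-1)-\lambda]\,e_{m-1}-\omega^2(e_{m-4}+e_{m-5}+\dots),
\]
and at $m=j$ the left-hand side is replaced by $2j\,\C$. So $\C$ is a polynomial
in $\omega^2$, which is constant for $j<2$, and
\be\label{C0}
\C(0)=\frac1{2j}\,\frac{\prod_{m=1-j}^{j}[m(m-1)-\lambda]}
{\prod_{m=1-j}^{j-1}(m^2-j^2)}\ne0\qquad(\ell\ge j).
\ee
Since $\phi_{-1}$ is $\phi_3$ continued once around $r=0$, we have
\[
\phi_{-1}=(-1)^{2j}\Big(\phi_3+\frac{\pi i\,\C}{j}\,Q_3\,\chi_+\Big),\qquad
Q_k=[\phi_k,\chi_+],
\]
and (\ref{tau0}) becomes
$\tau_0=-(-1)^{2j}\big(1+\pi i\,\C\,Q_2Q_3/2j\nu\big)$. Using (\ref{Ubound}) in the
Volterra equation based at the origin, we find that $\chi_+$ is
$(2/\nu)^{\frac12+\mu}\,2^\mu\,\Gamma(1+\mu)$ times
$\sqrt\zeta I_\mu(\zeta)+\O(\nu^{-1/2})$. Hence
\[
Q_k=(-1)^k\nu\sqrt{2/\pi}\;2^\mu\,\Gamma(1+\mu)
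\Big(\frac{2e^{ik\pi}}{\nu}\Big)^{\frac12+\mu}\big[1+\O(\nu^{-1/2})\big].
\]
Setting $\nu=i\omega$ and letting $\omega\to+\infty$,
\be\label{logT}
\T(\omega)=-(-1)^{2j}-\frac{2^{2j+1}}{j}\,\Gamma^2\Big(1+\frac j2\Big)\,
\frac{\C(\omega)}{\omega^{j}}\,\big[1+\O(\omega^{-1/2})\big].
\ee
As a check, this reproduces $t_1$ for $j=\frac12$, $t_2=\pi\lambda^2$ for $j=1$,
and $t_0=3$ for $j=2$.

For $j=\frac32$, eq.~(\ref{C0}) gives $\C=-L^2/12$, where
$L=(\ell-\frac12)(\ell+\frac12)(\ell+\frac32)$. Therefore
$t_3=\frac12\Gamma^2(\frac34)L^2$ and
\be\label{rs}
\frac{\omega_n}{T_H}\Big|_{j=\frac32}=-(2n+1)\pi i
-\frac{(1-i)\,\Gamma^2(\frac34)\,L^2}{n^{3/2}}+\O(n^{-2}).
\ee
The real part is \emph{negative}. These roots are reached from the fourth quadrant
by crossing the cut, so they lie on the next sheet. They are the only large roots
with $-3\pi/4\le\arg\omega\le0$. Hence \emph{for each $\ell$, the quasi-normal
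frequencies of spin $\frac32$ in the cut plane form a bounded set}. The spin
$\frac32$ tower of \cite{ms2} is not on the physical sheet, whereas the Dirac
tower (\ref{dirac}) is.

It remains to find the growth of the coefficients. Define $y_q$ by
\[
Y(\epsilon)=\hT(e^{i\pi/4}\epsilon)\,\hT(e^{-i\pi/4}\epsilon)-1
=\sum_{q\ge0}y_q\,\epsilon^q .
\]
Insert $A_k,B_k\sim\hT(i^k\epsilon)$ in the right-hand sides of (\ref{jumps}), and
the result in (\ref{tp}). Each power of $\epsilon$ produces a Gamma integral, and
as $p\to\infty$
\be\label{large}
t_p\sim\frac1{2\pi}\sum_{q\ge0}
\Big[y_q\sin\frac{(2p-q)\pi}{4}-(-1)^p\,t_q\sin\frac{q\pi}{2}\Big]
\frac{\Gamma(\frac{p-q}2)}{(4\pi)^{(p-q)/2}} .
\ee
If the sum is stopped at any fixed $q$, the error is of the order of the next
Gamma factor. The late coefficients are thus determined by the early ones. For
even spin $y_0=8$, so that for every $\ell$
\be\label{even}
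t_p=\frac4\pi\,\frac{\Gamma(p/2)}{(4\pi)^{p/2}}
\Big[\sin\frac{p\pi}{2}+\O(p^{-1/2})\Big].
\ee

For the other spins $t_0=-(-1)^{2j}$ and $y_0=0$, but $Y$ cannot vanish
identically. If it did, (\ref{D4}) would make $\hT$ a root of a cubic polynomial
with constant coefficients, and so a constant. This contradicts (\ref{logT}),
because $\C\not\equiv0$ by (\ref{C0}). The sequences $i^p$, $i^{-p}$ and $(-1)^p$
are linearly independent, so there is a first $q$ for which the bracket in
(\ref{large}) is nonzero on some residue class of $p$ modulo $4$. Consequently,
for all physical $j$ and $\ell$,
\be\label{radius}
\limsup_{p\to\infty}\Big|\frac{t_p}{\Gamma(p/2)}\Big|^{2/p}=\frac1{4\pi}=T_H .
\ee
The series $\hT$ therefore diverges at every frequency, and its Borel transform
has radius of convergence exactly $1/T_H$. The series $\sum\delta_pw^{-p/2}$ for
the frequencies diverges too, since otherwise inverting (\ref{delta}) would give a
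convergent $\hT$.

In conclusion, the first-order correction of \cite{ms2} is the first term of a
divergent series whose Borel sum gives the exact quasi-normal mode condition
(\ref{main}) for every spin. The same function gives the greybody factor
(\ref{grey}) and satisfies the functional equation (\ref{func}). For the high
overtones we obtained the exact representation (\ref{omegan}), the exponentially
accurate formula (\ref{opt}), and the explicit spectra (\ref{dirac}) and
(\ref{rs}). We have not treated frequencies on the cut itself, such as the
algebraically special one, and our estimates are not uniform in $\ell$. It would
be of interest to know whether (\ref{func}) and the low-frequency behavior of $\T$
determine the odd coefficients as well, and whether the Kerr series of \cite{h1}
can be summed in the same way.

\end{document}
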